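\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\LO}{\mathscr L}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\supn}[1]{\|#1\|_{\mathrm{sup}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setting}[theorem]{Setting}

\begin{document}

\title[A pathwise proof of discrete-to-continuum convergence]{A pathwise proof of discrete-to-continuum convergence for semilinear stochastic evolution equations}
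\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrete-to-continuum convergence, stochastic convolution, additive noise, Whittle--Mat\'ern operators, geometric graphs}
\subjclass[2020]{Primary: 60H15; secondary: 35K58, 47D06, 65M12}

\begin{abstract}
Van Gennip, Latz and Willems proved that solutions of semilinear parabolic equations with additive white noise, posed on varying Banach spaces, converge when their coefficients do. They applied this to graph discretizations of Whittle--Mat\'ern operators. We give a short proof of their main theorem in all of its settings. Writing the stochastic convolution as a superposition of Wiener increments gives a maximal inequality in every Banach space. The nonlinear equations then need only Gronwall's inequality along each sample path. On graphs, uniform convergence is deduced from $L^2$-convergence by a commutation identity. The proof uses no geometric property of the state spaces, and it removes the loss of integrability for dissipative drifts.
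\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

We give a short proof of the discrete-to-continuum convergence theorem of van Gennip, Latz and Willems \cite[Theorem~1.1]{GLW}. It concerns the equations
\begin{equation}\label{eq:spde}
\mathrm dX_n(t)=-A_nX_n(t)\rd t+F_n(t,X_n(t))\rd t+\mathrm dW_n(t),\qquad X_n(0)=\xi_n,
\end{equation}
for $t\in[0,T]$ and $n\in\Nb:=\N\cup\{\infty\}$. Each equation has its own state space $B_n$, and all are driven by projections $W_n=\Pi_nW$ of one cylindrical Wiener process. The index $n=\infty$ labels the continuum problem.

Such sequences arise from finite-difference schemes and from statistical models on point clouds \cite{SY}. On a fixed state space, Kunze and van Neerven \cite{KN1,KN2} proved that solutions depend continuously on the coefficients. The proof in \cite{GLW} carries their method over to varying spaces. That method was built for multiplicative noise, and we show that most of it can be dropped when the noise is additive.

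\subsection{Main results}

Solutions are compared in a space $\wt B\supseteq B_\infty$ through lifting operators $\Lambda_n\colon B_n\to\wt B$. We write $\wt X_n:=\Lambda_nX_n$. Table~\ref{tab} lists the settings of \cite[Theorem~1.1]{GLW}. That paper treats state spaces $E_n$ and smaller spaces $B_n\hookrightarrow E_n$ separately. Here the first case is the special case $B_n=E_n$ of the second.

\begin{table}[ht]
\footnotesize\centering
\begin{tabular}{llll}
\hline
Description & Assumptions & Solutions & Result in \cite{GLW}\\
\hline
graphs & those of Theorem~\ref{thm:graph} & global & Thm.~3.10\\
linear & (A), $F_n=0$, $\xi_n=0$ & global & Props.~4.5, 6.1\\
locally Lipschitz & (A), (IC), (F1), (F2) & local & Thms.~5.9, 6.7\\
linear growth & (A), (IC), (F1), (F2), (F3) & global & Thms.~5.4, 6.6\\
dissipative & (A), (IC), (F1), (F2), (F4) & global & Cor.~6.10\\
\hline
\end{tabular}
\medskip
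\caption{The settings. Condition (A) is stated in Section~\ref{sec:A}, and (IC) and (F1)--(F4) in Section~\ref{sec:drifts}.}\label{tab}
\end{table}

\begin{theorem}[Discrete-to-continuum convergence]\label{thm:main}
In each row of Table~\ref{tab} and for each $n\in\Nb$, equation \eqref{eq:spde} has a unique maximal mild solution $(X_n(t))_{t<\sigma_n}$. As $n\to\infty$, the following hold.
\begin{enumerate}[\upshape(i)]
\item $\wt X_n\ind_{[0,\sigma_n\wedge\sigma_\infty)}\to X_\infty\ind_{[0,\sigma_\infty)}$ in measure on $\Omega\times[0,T]$, in the norm of $\wt B$.
\item In the rows marked global, all solutions are global and
\[
\wt X_n\to X_\infty\quad\text{in }L^p(\Omega;C([0,T];\wt B)).
\]
Here $p\in[1,\infty)$ is the exponent in {\upshape(IC)}; it is arbitrary in the linear row.
\item In the local row, suppose that the random variables $\sup_{t<\sigma_n}\|X_n(t)\|$, $n\in\N$, are bounded in $L^q(\Omega)$ for some $q\in[1,\infty)$. Then all solutions, including $X_\infty$, are global, and $\wt X_n\to X_\infty$ in $L^{q^-}(\Omega;C([0,T];\wt B))$ whenever $1\le q^-<q$.
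\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{GLW}; Section~\ref{sec:discussion} explains how the hypotheses on graphs are matched. It is also somewhat stronger. The spaces need not be UMD or have type $2$. For dissipative drifts, convergence holds in $L^p$ rather than in $L^{p^-}$ with $p^-<p$, and the semigroups need not be contractive. On random graphs, uniform convergence holds almost surely rather than in probability.

\subsection{Contributions}

The proof has three parts.

The first is the identity
\begin{equation}\label{eq:idea}
\int_0^t\Phi(t-r)\rd W(r)=\Phi(T)W(t)-\int_0^T\Phi'(r)\bigl[W(t)-W((t-r)\vee0)\bigr]\rd r .
\end{equation}
Together with the H\"older continuity of Wiener paths, it gives a maximal inequality. Applying that inequality to the difference of two kernels gives convergence of the stochastic convolutions. This replaces the factorization method \cite{DKZ}, the fractional parabolic integrals and the contour integrals used in \cite{GLW}.

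The second is one deterministic stability lemma, which serves every class of drifts and both kinds of state space. It replaces the fixed-point arguments in spaces of processes and the approximation theorem for locally defined processes of \cite{KN2}.

The third concerns graphs. The identity \eqref{eq:commute} upgrades $L^2$-convergence of the semigroups to uniform convergence. We therefore need neither the uniform eigenfunction convergence of \cite{CGL} nor sectoriality in $L^q$.

Beyond textbook facts we quote the Trotter--Kato theorem and, for random graphs, the known transport bound and $L^2$ spectral convergence. All three are also quoted in \cite{GLW}. No result proved in \cite{GLW} is used.

The ingredients have a history. Subtracting the stochastic convolution and arguing pathwise is classical \cite[Chapter~7]{DZ}. Bl\"omker and Jentzen \cite{BJ} used it for Galerkin approximations in the supremum norm. Integration by parts in stochastic convolutions appears, for example, in \cite{PV,OV}. The fixed-time version of our maximal inequality is an estimate of Kalton and Weis \cite{KW}. For analytic semigroups, path continuity in arbitrary Banach spaces is known from \cite{DNW}. The bound for dissipative drifts follows \cite[Chapter~7]{DZ} and \cite[Lemma~4.4]{KN2}. Pointwise consistency of graph Laplacians is known from \cite{HAL,CG}, and \cite{CG} already uses it to improve a rough spectral estimate. Our contribution is to show that these elementary tools suffice for the whole theorem.

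\subsection{Outline}

Section~\ref{sec:prelim} sets up the hypotheses. Section~\ref{sec:graph} applies the abstract theory to graphs, and Appendix~\ref{app} proves the spectral facts needed there. The abstract theory does not depend on Section~\ref{sec:graph}. It is developed in Section~\ref{sec:OU} for linear equations, in Section~\ref{sec:semi} for locally Lipschitz drifts and in Section~\ref{sec:diss} for dissipative ones. Section~\ref{sec:outlook} comments on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All spaces are real. We write $\LO$ for bounded operators and $\LO_2$ for Hilbert--Schmidt operators. The operator norm from $L^p$ to $L^q$ is $\|\cdot\|_{p\to q}$. For a path $u$, we let $\supn u$ be the supremum of $\|u(t)\|$ over its interval of definition. We write $(S*g)(t):=\int_0^tS(t-r)g(r)\rd r$, and $a_n\ll b_n$ means $a_n/b_n\to0$. The constants $c,C,M>0$ do not depend on $n$, on time or on $\omega$. The filtration $(\mathcal F_t)$ on $(\Omega,\mathcal F,\mathbb P)$ is complete, and $W$ is a cylindrical Wiener process on a separable Hilbert space $H$.

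\subsection{Approximation of spaces and semigroups}

\begin{assumption}\label{ass:spaces}
The $B_n$, $n\in\Nb$, are separable Banach spaces, and $B_\infty$ is a closed subspace of a Banach space $\wt B$. For $n\in\N$, the operators $\Lambda_n\in\LO(B_n;\wt B)$ and $\Pi_n\in\LO(\wt B;B_n)$ have norm at most $M$ and satisfy $\Pi_n\Lambda_n=I$. Moreover, $\Lambda_n\Pi_nx\to x$ for all $x\in B_\infty$. We put $\Lambda_\infty=\Pi_\infty=I$.
\end{assumption}

For an operator $U_n$ on $B_n$ we write $\wt U_n:=\Lambda_nU_n\Pi_n$. Our condition on the semigroups is the following.

\begin{enumerate}[leftmargin=1.1cm]
\item[(S)] Assumption~\ref{ass:spaces} holds. Each $-A_n$ generates a $C_0$-semigroup $S_n$ on $B_n$ with $\|S_n(t)\|\le M$ for $t\ge0$, and $\Lambda_n(I+A_n)^{-1}\Pi_nx\to(I+A_\infty)^{-1}x$ for all $x\in B_\infty$.
\end{enumerate}

\begin{theorem}[{Trotter--Kato; \cite[Theorem~2.1]{IK}}]\label{thm:TK}
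If {\upshape(S)} holds and $x\in B_\infty$, then $\wt S_n(t)x\to S_\infty(t)x$ in $\wt B$, uniformly for $t$ in bounded intervals.
\end{theorem}

By uniform boundedness, $x$ may be replaced on the left by any $x_n\to x$ in $\wt B$. Conversely, the resolvent is a Laplace transform of the semigroup. So the last part of (S) follows once $\wt S_n(t)x\to S_\infty(t)x$ for every $t>0$ and $x\in B_\infty$.

\subsection{Stochastic integration of deterministic kernels}

Let $B$ be a Banach space, $(e_j)$ an orthonormal basis of $H$, and $(g_j)$ independent standard Gaussians. The space $\gamma(H;B)$ is the completion of the finite-rank operators under the norm $\|G\|_\gamma^2=\mathbb E\|\sum_jg_jGe_j\|^2$; see \cite[Chapter~9]{HNVW}. It equals $\LO_2(H;B)$ if $B$ is a Hilbert space, and it has the ideal property $\|UGV\|_\gamma\le\|U\|\|G\|_\gamma\|V\|$. Consequently,
\begin{equation}\label{eq:product}
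U_n\to U\text{ strongly and }G_n\to G\text{ in }\gamma\quad\Longrightarrow\quad U_nG_n\to UG\text{ in }\gamma .
\end{equation}
Indeed, this is clear when $G_n=G$ has finite rank, and the ideal property and density give the general case.

For $G\in\gamma(H;B)$, the series $GW(t):=\sum_j\langle W(t),e_j\rangle Ge_j$ defines a $B$-valued Wiener process. By the Kahane--Khintchine inequality, its increment over $[t,t']$ has $L^q$-norm at most $C_q|t-t'|^{1/2}\|G\|_\gamma$. Kolmogorov's continuity criterion therefore gives
\begin{equation}\label{eq:holder}
\Bigl\|\sup_{0\le t<t'\le T}\frac{\|GW(t')-GW(t)\|}{(t'-t)^\alpha}\Bigr\|_{L^q(\Omega)}\le C_{\alpha,q,T}\|G\|_\gamma,\qquad 0<\alpha<\tfrac12,\quad q<\infty .
\end{equation}

As in \cite{NW}, the integral $\int_0^t\Psi\rd W$ of a deterministic function $\Psi$ with values in $\LO(H;B)$ is a $B$-valued random variable $Y$ such that
\[
\langle Y,x^*\rangle=\int_0^t\Psi(r)^*x^*\rd W(r)\quad\text{almost surely, for each }x^*\in B^* .
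\]
The right side is a scalar Wiener integral. If $Y$ exists, it is unique and linear in $\Psi$, and it commutes with bounded operators. The It\^o integral in UMD spaces of type $2$ has this property, so the definition agrees with the one used in \cite{GLW}.

The noise in \eqref{eq:spde} enters through the kernel $\Phi_n(t):=S_n(t)\Pi_n$, regarded as an operator from $H$ to $B_n$. In every setting we shall verify the following condition.

\begin{enumerate}[leftmargin=1.1cm]
\item[(N)] $\Phi_n\in C^2((0,T];\gamma(H;B_n))$, and for some $\rho\in[0,\frac12)$,
\[
\|\Phi_n^{(k)}(t)\|_\gamma\le Ct^{-k-\rho},\qquad k=0,1,2,\quad n\in\Nb .
\]
Moreover, $\Lambda_n\Phi_n(t)\to\Phi_\infty(t)$ in $\gamma(H;\wt B)$ for each $t\in(0,T]$.
\end{enumerate}

\subsection{Drifts, initial data and solutions}\label{sec:drifts}

The drifts are maps $F_n\colon\Omega\times[0,T]\times B_n\to B_n$ such that $F_n(\cdot,\cdot,x)$ is measurable and adapted for each $x$. We suppress $\omega$. The conditions below are required for all $n\in\Nb$ and almost every $(\omega,t)$.

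\begin{enumerate}[leftmargin=1.1cm]
\item[(IC)] For some $p\in[1,\infty)$, $\xi_n\in L^p(\Omega,\mathcal F_0;B_n)$ and $\Lambda_n\xi_n\to\xi_\infty$ in $L^p(\Omega;\wt B)$.
\item[(F1)] $\|F_n(t,0)\|\le C$, and $F_n(t,\cdot)$ is Lipschitz on the ball of radius $R$, with a constant $L_R$ depending only on $R$.
\item[(F2)] $\Lambda_nF_n(t,\Pi_nx)\to F_\infty(t,x)$ in $\wt B$ for all $x\in B_\infty$.
\item[(F3)] $\|F_n(t,x)\|\le C(1+\|x\|)$ for all $x\in B_n$.
\item[(F4)] There are $a,b\ge0$ and $N\ge1$ such that, for all $x\in\mathsf D(A_n)$ and $y\in B_n$, some $x^*\in\partial\|x\|$ satisfies
\[
\langle-A_nx+F_n(t,x+y),x^*\rangle\le a(1+\|y\|)^N+b\|x\| .
\]
\end{enumerate}
In (F4), $-A_n$ is the generator on $B_n$, and $\partial\|x\|$ is the set of $x^*\in B_n^*$ with $\|x^*\|\le1$ and $\langle x,x^*\rangle=\|x\|$. The corresponding condition in \cite{GLW} asks for every such $x^*$.

Let $Z_n$ be the continuous version of $\int_0^t\Phi_n(t-r)\rd W(r)$ constructed in Section~\ref{sec:OU}. A \emph{local mild solution} of \eqref{eq:spde} is a continuous adapted process on $[0,\sigma)$, where $\sigma\le T$ is a stopping time, such that almost surely
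\begin{equation}\label{eq:mild}
X_n=S_n(\cdot)\xi_n+Z_n+S_n*F_n(\cdot,X_n)\quad\text{on }[0,\sigma).
\end{equation}
It is \emph{maximal} if it extends every other local solution, and \emph{global} if it extends to a solution on $[0,T]$. Definition~5.7 of \cite{GLW} uses stopped stochastic integrals instead. By the local property of the It\^o integral, these coincide with $Z_n$ up to the stopping time.

\section{Equations on graphs with Whittle--Mat\'ern operators}\label{sec:graph}

\subsection{Graphs and operators}

Let $\cM\subset\R^d$ be a smooth, compact, connected $m$-dimensional submanifold without boundary, whose volume measure $\mu$ has mass one. Let $\cM_n\subset\cM$ consist of $n$ points and carry the uniform probability measure $\mu_n$, and put $\cM_\infty:=\cM$. Suppose that maps $T_n\colon\cM\to\cM_n$ push $\mu$ forward to $\mu_n$, with $\varepsilon_n:=\sup_xd_\cM(x,T_nx)\to0$.

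Put $\Lambda_nu:=u\circ T_n$, and let $\Pi_nu(x)$ be the average of $u$ over $T_n^{-1}(x)$. In every $L^q$, the operator $\Lambda_n$ is an isometry and $\Pi_n$ is a contraction. In $L^2$ they are adjoint to each other. Also $\Lambda_n\Pi_nu\to u$ uniformly if $u$ is continuous. Hence Assumption~\ref{ass:spaces} holds for each of the following choices.
\begin{itemize}
\item The \emph{$L^2$ spaces}: $B_n=L^2(\cM_n)$ and $\wt B=B_\infty=L^2(\cM)$.
\item The \emph{uniform spaces}: $B_n=L^\infty(\cM_n)$ for $n\in\N$, $B_\infty=C(\cM)$ and $\wt B=L^\infty(\cM)$.
\end{itemize}
In both cases $H=L^2(\cM)$.

\begin{setting}[Grid]\label{set:grid}
$\cM$ is the circle $\R/\mathbb Z$. It is cut into $n$ equal arcs, and $T_n$ sends each arc to its midpoint. We take $L_\infty u=-u''$ and
\[
L_nu(x)=n^2\bigl(2u(x)-u(x+\tfrac1n)-u(x-\tfrac1n)\bigr).
\]
\end{setting}

\begin{setting}[Random point cloud]\label{set:random}
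$\cM_n$ consists of the first $n$ terms of an i.i.d.\ sequence with law $\mu$, defined on a separate probability space. Let $\tau\ge0$ be Lipschitz and let $\kappa>0$ be $C^1$ on $\cM$. We take $L_\infty u=\tau u-\nabla\cdot(\kappa\nabla u)$ and, for given numbers $h_n>0$,
\[
L_nu(x)=\tau(x)u(x)+\frac{2(m+2)}{\nu_m\,nh_n^{m+2}}\sum_{y\in\cM_n,\ |x-y|\le h_n}\sqrt{\kappa(x)\kappa(y)}\,\bigl(u(x)-u(y)\bigr),
\]
where $\nu_m$ is the volume of the unit ball in $\R^m$.
\end{setting}

Each $L_n$ is self-adjoint and nonnegative on $L^2(\cM_n)$. Let $\lambda_n^{(1)}\le\lambda_n^{(2)}\le\cdots$ be its eigenvalues, with orthonormal eigenfunctions $\psi_n^{(j)}$. For $s>0$ we put $A_n:=L_n^s$ and $S_n(t):=e^{-tA_n}$.

\subsection{Convergence of the discretized equations}

We take $F_n(t,u):=f_n(t,u(\cdot))$, where $f_n\colon\Omega\times[0,T]\times\R\to\R$ is measurable and adapted.

\begin{assumption}\label{ass:f}
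For each $(\omega,t)$, $f_n(t,\cdot)\to f_\infty(t,\cdot)$ locally uniformly. In addition, one of the following holds for all $n\in\Nb$.
\begin{enumerate}[(i)]
\item $|f_n(t,y)-f_n(t,y')|\le C|y-y'|$ and $|f_n(t,y)|\le C(1+|y|)$.
\item $f_n(t,\cdot)$ is a polynomial of a fixed odd degree $N$, with all coefficients bounded by $C$ and leading coefficient at most $-c$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:graph}
Consider one of the following cases.
\begin{enumerate}[\upshape(a)]
\item Setting~\ref{set:random} with the $L^2$ spaces and Assumption~\ref{ass:f}{\upshape(i)}, where $s>m/2$ and $\varepsilon_n\ll h_n\ll n^{-1/(4s\beta)}$ for some $\beta\in(\frac m{4s},\frac12)$.
\item As in {\upshape(a)}, but with the uniform spaces. In addition, $\tau=0$, $\kappa=1$, $nh_n^{m+2}\gg\log n$, and
\begin{equation}\label{eq:bounds}
\sup_{n\in\Nb,\ t\ge0}\|S_n(t)\|_{\infty\to\infty}<\infty,\qquad\sup_{n\in\Nb,\ j}\|\psi_n^{(j)}\|_\infty<\infty .
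\end{equation}
\item Setting~\ref{set:grid} with the uniform spaces and Assumption~\ref{ass:f}{\upshape(ii)}, where $s\in(\frac12,1]$.
\end{enumerate}
If {\upshape(IC)} holds, then \eqref{eq:spde} has a unique global mild solution for each $n\in\Nb$, and $\wt X_n\to X_\infty$ in $L^p(\Omega;C([0,T];\wt B))$. In {\upshape(a)} and {\upshape(b)}, the hypotheses and the conclusion refer to almost every point cloud.
\end{theorem}

\subsection{Intermediate results}

We use the following qualitative form of a theorem of Sanz-Alonso and Yang. They assume $\tau>0$, so we apply their result with $\tau+1$ in place of $\tau$.

\begin{theorem}[{\cite[Theorems~4.6 and~4.7]{SY}}]\label{thm:SY}
In Setting~\ref{set:random}, suppose that $\varepsilon_n\ll h_n$. Let $k_n\le n$ satisfy $k_n\to\infty$ and $h_n^2\lambda_\infty^{(k_n)}\to0$. Then, almost surely,
\[
\max_{j\le k_n}\frac{|\lambda_n^{(j)}-\lambda_\infty^{(j)}|}{1+\lambda_\infty^{(j)}}\to0 .
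\]
Moreover, there are orthonormal eigenbases $(\phi_n^{(j)})_{j\in\N}$ of $L_\infty$, depending on $n$ and ordered by eigenvalue, such that $\|\Lambda_n\psi_n^{(j)}-\phi_n^{(j)}\|_2\to0$ for each fixed $j$.
\end{theorem}

The next lemma collects all that we need about the graphs. It is proved in Appendix~\ref{app}. In case (c) we put $\beta:=1/(4s)$, so that $\beta<\frac12$ in every case.

\begin{lemma}\label{lem:spec}
In each case of Theorem~\ref{thm:graph} the following hold, almost surely in the random setting.
\begin{enumerate}[\upshape(i)]
\item $1+\lambda_n^{(j)}\ge cj^{1/(2s\beta)}$ for all $n\in\Nb$ and all $j$.
\item For each $j$, $\lambda_n^{(j)}\to\lambda_\infty^{(j)}$ and $\|\Lambda_n\psi_n^{(j)}-\phi_n^{(j)}\|_2\to0$, for suitable orthonormal eigenbases $(\phi_n^{(j)})_j$ of $L_\infty$.
\item In cases {\upshape(b)} and {\upshape(c)}, every eigenpair $(\lambda,\psi)$ of $L_\infty$ satisfies
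\[
\|(L_n-\lambda)(\psi|_{\cM_n})\|_\infty\to0 .
\]
\item In cases {\upshape(b)} and {\upshape(c)}, $\|e^{-tL_n}\|_{\infty\to\infty}\le1$ for $t\ge0$. In case {\upshape(c)}, \eqref{eq:bounds} holds and $\|S_n(t)\|_{\infty\to\infty}\le1$.
\end{enumerate}
\end{lemma}

\subsection{Proof of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Fix a point cloud for which Lemma~\ref{lem:spec} holds; constants may depend on it. We verify the hypotheses of Corollary~\ref{cor:lin} in cases (a) and (b), and those of Corollary~\ref{cor:diss} in case (c).

\emph{Step 1: the semigroups in $L^2$.} Lemma~\ref{lem:spec}(i) gives $(\lambda_n^{(j)})^s\ge cj^{1/(2\beta)}-1$. Hence
\begin{equation}\label{eq:HS}
\|S_n(t)\|_{\LO_2}^2\le e^{2t}\sum_{j\ge1}\exp\bigl(-2ctj^{1/(2\beta)}\bigr)\le Ce^{2t}t^{-2\beta}.
\end{equation}
Since $\Pi_n=\Lambda_n^*$, we can write
\[
\wt S_n(t)=\sum_{j\le n}e^{-t(\lambda_n^{(j)})^s}\Lambda_n\psi_n^{(j)}\otimes\Lambda_n\psi_n^{(j)},\qquad
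S_\infty(t)=\sum_{j\ge1}e^{-t(\lambda_\infty^{(j)})^s}\phi_n^{(j)}\otimes\phi_n^{(j)} .
\]
By Lemma~\ref{lem:spec}(ii), the difference of the $j$th terms tends to zero in $\LO_2$. Its norm is at most $2e^t\exp(-ctj^{1/(2\beta)})$, which is summable in $j$. Thus
\begin{equation}\label{eq:HSconv}
\wt S_n(t)\to S_\infty(t)\quad\text{in }\LO_2(H),\qquad t>0 .
\end{equation}
In particular, (S) holds in case (a).

\emph{Step 2: the semigroups in the supremum norm, cases (b) and (c).} By \eqref{eq:bounds} and Cauchy--Schwarz, $\|g(L_n)\|_{2\to\infty}\le C\|g(L_n)\|_{\LO_2}$ for any function $g$. So for each $t>0$, both $S_n(t)$ and $P_n:=e^{-L_n}$ are bounded from $L^2$ to $L^\infty$ uniformly in $n$; for $P_n$ we use Lemma~\ref{lem:spec}(i) again. The eigenfunctions of $L_\infty$ are smooth and span a dense subspace of both $L^2(\cM)$ and $C(\cM)$. Therefore $S_\infty(t)$ maps $L^2(\cM)$ into $C(\cM)$ and, by \eqref{eq:bounds}, forms a $C_0$-semigroup on $C(\cM)$. We claim that
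\begin{equation}\label{eq:supconv}
\wt S_n(t)\psi\to S_\infty(t)\psi\quad\text{in }L^\infty(\cM),\qquad\psi\in L^2(\cM),\quad t>0,
\end{equation}
which gives (S).

By density we may assume $L_\infty\psi=\lambda\psi$. Put
\[
v_n:=\psi|_{\cM_n},\qquad w_n:=\bigl(S_n(t)-e^{-t\lambda^s}\bigr)v_n .
\]
Both $\Pi_n\psi-v_n$ and $\Lambda_nv_n-\psi$ tend to zero uniformly. So $\|w_n\|_2\to0$ by \eqref{eq:HSconv}, and it suffices to show that $\|w_n\|_\infty\to0$. Duhamel's formula and Lemma~\ref{lem:spec}(iii) and (iv) give
\[
\|(P_n-e^{-\lambda})v_n\|_\infty=\Bigl\|\int_0^1e^{-\lambda(1-r)}e^{-rL_n}(L_n-\lambda)v_n\rd r\Bigr\|_\infty\le\|(L_n-\lambda)v_n\|_\infty\to0 .
\]
Since $P_n$ commutes with $S_n(t)$,
\begin{equation}\label{eq:commute}
e^{-\lambda}w_n=P_nw_n-\bigl(S_n(t)-e^{-t\lambda^s}\bigr)(P_n-e^{-\lambda})v_n .
\end{equation}
The first term on the right has supremum norm at most $C\|w_n\|_2$. The second tends to zero uniformly by \eqref{eq:bounds} and the preceding display. This proves \eqref{eq:supconv}.

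\emph{Step 3: condition (N).} We first show that, for some $\rho<\frac12$,
\begin{equation}\label{eq:gammabound}
\|S_n(t)\|_{\gamma(L^2(\cM_n);B_n)}\le Ct^{-\rho},\qquad0<t\le T .
\end{equation}
In case (a), this is \eqref{eq:HS} with $\rho=\beta$. In cases (b) and (c), choose $q\in(2,\infty)$ so large that $\rho:=\beta+2\beta/q<\frac12$. At each point of $\cM_n$, the Gaussian sum $\sum_jg_jS_n(t)\psi_n^{(j)}$ has variance at most $C\|S_n(t)\|_{\LO_2}^2\le Ct^{-2\beta}$. Integrating its $q$th moment over $\cM_n$ gives $\|S_n(t)\|_{\gamma(L^2;L^q)}\le Ct^{-\beta}$. Riesz--Thorin interpolation between $\|S_n(t)\|_{2\to\infty}\le Ct^{-\beta}$ and \eqref{eq:bounds} gives $\|S_n(t)\|_{q\to\infty}\le Ct^{-2\beta/q}$. Composing these two bounds at time $t/2$ proves \eqref{eq:gammabound}.

Next write $\Phi_n(t)=S_n(r)S_n(t-r)\Pi_n$ with $0<r<t$. By the spectral theorem, $S_n$ is smooth on $(0,\infty)$ in the operator norm of $L^2$, with $\|S_n^{(k)}(t)\|_{2\to2}\le C_kt^{-k}$. Differentiate in $t$ and then put $r=t/2$. The ideal property and \eqref{eq:gammabound} give the bounds in (N).

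Finally, $\Lambda_n\Phi_n(t)=\wt S_n(t/2)\,\wt S_n(t/2)$. The right factor converges in $\gamma(H;H)$ by \eqref{eq:HSconv}. The left factor converges strongly from $H$ to $\wt B$, by \eqref{eq:HSconv} or \eqref{eq:supconv}. So \eqref{eq:product} completes the verification of (N).

\emph{Step 4: the drifts.} Condition (F1) is immediate, and so is (F3) in cases (a) and (b). For (F2), note that $\Lambda_nF_n(t,\Pi_nu)=f_n(t,\Lambda_n\Pi_nu)$. By the Lipschitz bounds, this differs from $f_n(t,u)$ by $o(1)$ in $\wt B$. Furthermore, $f_n(t,u)\to f_\infty(t,u)$ uniformly if $u$ is bounded, and in $L^2$ by dominated convergence in case (a).

It remains to check (F4) in case (c). Given $u\in\mathsf D(A_n)$ and $v\in B_n$, pick a point $x$ and a sign $\varsigma$ with $\varsigma u(x)=\|u\|_\infty$. Then $u^*:=\varsigma\delta_x$ lies in $\partial\|u\|$. Contractivity gives $\langle S_n(t)u-u,u^*\rangle\le0$, and hence $\langle-A_nu,u^*\rangle\le0$. Choose $R$ such that $yf_n(t,y)\le0$ whenever $|y|\ge R$, for all $n$, $t$ and $\omega$. If $|u(x)|>R+|v(x)|$, then $\varsigma f_n(t,u(x)+v(x))\le0$. Otherwise $|u(x)+v(x)|\le R+2\|v\|_\infty$, so $|f_n(t,u(x)+v(x))|\le C(1+\|v\|_\infty)^N$. Thus (F4) holds with $b=0$.
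\end{proof}

\subsection{Discussion of the assumptions}\label{sec:discussion}

The random setting of \cite{GLW} comes with the transport bound $\varepsilon_n\le C(\log n)^{c_m}n^{-1/m}$, where $c_2=\frac34$ and $c_m=\frac1m$ otherwise. Its lower bounds on $h_n$ then imply our hypothesis $\varepsilon_n\ll h_n$.

For $m\ge2$, maps $T_n$ satisfying this bound exist almost surely; see \cite{GGHS} and \cite[Proposition~4.1]{SY}. For $m=1$ they do not, because the empirical mass of a half circle fluctuates on the scale $n^{-1/2}$. In that dimension, $\varepsilon_n\ll h_n$ has to be read as a hypothesis of case (a), and the proof in \cite{GLW} needs it as well.

In case (b), \cite{GLW} assumes $cn^{-1/(m+4+\delta)}\le h_n\ll n^{-1/(2s\beta)}$ with $\delta>0$ and $\frac{m+4+\delta}{2s}<\beta<\frac12$. These conditions imply ours, with the same $\beta$. The bounds \eqref{eq:bounds} are its Assumptions~3.6(i) and~3.9.

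Two normalizations are implicit in \cite{GLW}. The volume of $\cM$ must be one for the weights to produce $L_\infty$, as is assumed in \cite{SY}. On the grid we use the standard second difference, which is the operator analysed in \cite[Appendix~A]{GLW}. The general weight formula would give a constant multiple of it.

\section{The Ornstein--Uhlenbeck process}\label{sec:OU}

\subsection{A maximal inequality and convergence}

A decomposition of the kernel into step functions turns the stochastic convolution into an integral of Wiener increments.

\begin{lemma}\label{lem:max}
Let $B$ be a Banach space, $0<\alpha<\frac12$ and $1\le q<\infty$. If $\Phi\in C^1((0,T];\gamma(H;B))$ makes the right side below finite, then $Z(t)=\int_0^t\Phi(t-v)\rd W(v)$ exists and has a continuous adapted version with
\[
\|Z\|_{L^q(\Omega;C([0,T];B))}\le C_{\alpha,q,T}\Bigl(\|\Phi(T)\|_\gamma+\int_0^Tr^\alpha\|\Phi'(r)\|_\gamma\rd r\Bigr).
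\]
\end{lemma}

\begin{proof}
We may assume $q\ge2$. Let $\mathcal X$ be the closed subspace of adapted processes in $L^q(\Omega;C([0,T];B))$. For $G\in\gamma(H;B)$ and $0<r\le T$, put
\[
(I_rG)(t):=GW(t)-GW((t-r)\vee0)=\int_0^t\ind_{\{t-v<r\}}\,G\rd W(v).
\]
By \eqref{eq:holder}, $I_r$ is a bounded operator from $\gamma(H;B)$ to $\mathcal X$, with $\|I_r\|\le Cr^\alpha$ and $\|I_r-I_{r'}\|\le C|r-r'|^\alpha$. Hence
\[
Z:=I_T\Phi(T)-\int_0^TI_r\Phi'(r)\rd r
\]
is well defined as a Bochner integral in $\mathcal X$, and it satisfies the stated bound. This is formula \eqref{eq:idea}.

To identify $Z$, fix $t$ and $x^*\in B^*$, and put $\varphi(r):=\Phi(r)^*x^*$. The function $v\mapsto\ind_{\{t-v<r\}}\varphi'(r)$ has norm at most $r^{1/2}\|\varphi'(r)\|$ in $L^2(0,t;H)$, which is integrable in $r$. The Wiener integral is an isometry from $L^2(0,t;H)$ into $L^2(\Omega)$, so it commutes with Bochner integrals. Thus $\langle Z(t),x^*\rangle$ is the Wiener integral of
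\[
v\mapsto\varphi(T)-\int_{t-v}^T\varphi'(r)\rd r=\varphi(t-v).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:OU}
Suppose that Assumption~\ref{ass:spaces} and {\upshape(N)} hold, and let $1\le q<\infty$. Then the stochastic convolutions $Z_n$ are bounded in $L^q(\Omega;C([0,T];B_n))$ uniformly in $n\in\Nb$, and $\Lambda_nZ_n\to Z_\infty$ in $L^q(\Omega;C([0,T];\wt B))$.
\end{proposition}

\begin{proof}
Fix $\alpha\in(\rho,\frac12)$, so that $r^{\alpha-\rho-1}$ is integrable on $(0,T)$. Lemma~\ref{lem:max} gives the first claim. The process $\Lambda_nZ_n-Z_\infty$ is the stochastic convolution with kernel $D_n:=\Lambda_n\Phi_n-\Phi_\infty$, and $D_n\to0$ pointwise. For $0<h<r/2$, Taylor's formula gives
\[
\|D_n'(r)\|_\gamma\le h^{-1}\|D_n(r)-D_n(r-h)\|_\gamma+Chr^{-2-\rho}.
\]
Letting $n\to\infty$ and then $h\downarrow0$ shows that $D_n'(r)\to0$. Since $r^\alpha\|D_n'(r)\|_\gamma\le Cr^{\alpha-\rho-1}$, Lemma~\ref{lem:max} and dominated convergence finish the proof.
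\end{proof}

\subsection{Uniformly sectorial operators}\label{sec:A}

The following condition is all that we use of the abstract assumptions of \cite{GLW} on the linear operators.

\begin{enumerate}[leftmargin=1.1cm]
\item[(A)] Condition (S) holds on the spaces $B_n$, and also on spaces $E_n$ with $\wt E=E_\infty$. Each $B_n$ embeds densely in $E_n$, and the operators $\Lambda_n$, $\Pi_n$ and $S_n(t)$ on the two families are consistent. For some $\beta,\theta\ge0$ with $\theta+2\beta<1$:
\begin{enumerate}[(i)]
\item $S_n$ is analytic on $E_n$, with $\|A_nS_n(t)\|_{\LO(E_n)}\le M/t$ for $t>0$;
\item $\|S_n(t)\|_{\LO(E_n;B_n)}\le Mt^{-\theta/2}$ for $t>0$;
\item $\Phi_n(t)=(I+A_n)^\beta S_n(t)G_n$, where $G_n\in\gamma(H;E_n)$ and $\Lambda_nG_n\to G_\infty$ in $\gamma(H;E_\infty)$.
\end{enumerate}
\end{enumerate}

Assumptions (A1-B)--(A4-B) of \cite{GLW}, with $\theta+2\beta<1$, imply (A). Part (i) is the standard consequence of uniform sectoriality of angle less than $\pi/2$ \cite[Theorem~II.4.6]{EN}. In (iii) one takes $G_n=(I+A_n)^{-\beta}\Pi_n$; the formula for $\Phi_n(t)$ is then the meaning that \cite{GLW} gives to $S_n(t)\Pi_n$ as an operator from $H$ to $E_n$. Likewise, assumptions (A1)--(A3) of \cite{GLW} imply (A) with $B_n=E_n$, $\wt B=E_\infty$ and $\theta=0$.

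\begin{proposition}\label{prop:A}
Condition {\upshape(A)} implies {\upshape(N)} with $\rho=\beta+\theta/2$.
\end{proposition}

\begin{proof}
Put $K_n(t):=(I+A_n)^\beta S_n(t)\in\LO(E_n)$. We claim that, for $0<t\le T$,
\begin{equation}\label{eq:K}
\|K_n(t)\|\le Ct^{-\beta}\quad\text{and}\quad\wt K_n(t)\to K_\infty(t)\text{ strongly on }E_\infty .
\end{equation}
For $\beta=0$ this follows from Theorem~\ref{thm:TK}. For $\beta>0$, the semigroup formula for fractional powers \cite[Section~IX.11]{Y} gives
\[
K_n(t)x=\frac\beta{\Gamma(1-\beta)}\int_0^\infty\bigl(S_n(t)x-e^{-r}S_n(t+r)x\bigr)\frac{\mathrm dr}{r^{1+\beta}} .
\]
By (i), the bracket has norm at most $C\min\{1,r/t\}\|x\|$. Integration gives the bound in \eqref{eq:K}. Theorem~\ref{thm:TK} and dominated convergence give the limit.

For $0<2r<t$ we have
\[
\Phi_n(t)=S_n(r)\,S_n(t-2r)\,K_n(r)\,G_n,
\]
where the first factor maps $E_n$ to $B_n$. The operators $G_n=\Pi_n\Lambda_nG_n$ are uniformly bounded in $\gamma$. By (i), $S_n$ is smooth on $(0,\infty)$ in $\LO(E_n)$, with $\|S_n^{(k)}(t)\|\le C_kt^{-k}$. Differentiate in $t$ and then put $r=t/3$. This yields $\|\Phi_n^{(k)}(t)\|_\gamma\le Ct^{-\theta/2-k-\beta}$.

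Finally, $\Lambda_n\Phi_n(t)=\wt S_n(t/2)\,\wt K_n(t/2)\,\Lambda_nG_n$. By (ii), the operators $\wt S_n(t/2)\colon E_\infty\to\wt B$ are uniformly bounded. By Theorem~\ref{thm:TK}, they converge on the dense subspace $B_\infty$, so they converge strongly. Now apply \eqref{eq:product} twice.
\end{proof}

\section{Semilinear equations with additive noise}\label{sec:semi}

\subsection{The deterministic equation}

For fixed $\omega$, equation \eqref{eq:mild} has the form
\begin{equation}\label{eq:det}
u_n=z_n+S_n*F_n(\cdot,u_n),\qquad z_n\in C([0,T];B_n).
\end{equation}
In this subsection we assume (S), and we fix an $\omega$ for which (F1) and (F2) hold at almost every $t$. The first lemma is standard.

\begin{lemma}\label{lem:wp}
Equation \eqref{eq:det} has a continuous solution $u_n$ on an interval $[0,\sigma_n)$, $0<\sigma_n\le T$, which extends every continuous solution on an interval $[0,\sigma)$. Either $\limsup_{t\uparrow\sigma_n}\|u_n(t)\|=\infty$, or $\sigma_n=T$ and $u_n$ extends to a solution on $[0,T]$. If $z_n$ is a continuous adapted process, then $\sigma_n$ is a stopping time and $u_n$ is adapted.
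\end{lemma}

\begin{proof}
By Gronwall's inequality, two continuous solutions agree wherever both are defined. For $R\in\N$, the drift $F_n^R(t,x):=F_n(t,x\min\{1,R/\|x\|\})$ is bounded and $2L_R$-Lipschitz. The Picard iterates for \eqref{eq:det} with this drift, started at $z_n$, have successive differences $O((2ML_RT)^k/k!)$. So they converge uniformly to a solution $u_n^R$ on $[0,T]$.

Let $\sigma_n^R$ be the first time at which $\|u_n^R\|\ge R$, or $T$ if there is none. On $[0,\sigma_n^R]$, the function $u_n^R$ solves \eqref{eq:det}. By uniqueness, the $\sigma_n^R$ increase with $R$, and the $u_n^R$ fit together to a solution $u_n$ on $[0,\sigma_n)$, where $\sigma_n:=\sup_R\sigma_n^R>0$. If $\supn{u_n}<R$ for some $R$, then $\sigma_n^R=T$ and $u_n^R$ is a solution on $[0,T]$. Otherwise $u_n$ is unbounded near $\sigma_n$, and no solution continues beyond $\sigma_n$.

In the random case the Picard iterates are adapted, and hence so is $u_n^R$. Each $\sigma_n^R$ is the hitting time of a closed set by this continuous process, so it is a stopping time.
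\end{proof}

The second lemma contains all of the nonlinear convergence theory.

\begin{lemma}\label{lem:stab}
Suppose that $\Lambda_nz_n\to z_\infty$ in $C([0,T];\wt B)$, and that $u_\infty$ is defined on a compact interval $J=[0,T']$. Then $u_n$ is defined on $J$ for all large $n$, and $\Lambda_nu_n\to u_\infty$ uniformly on $J$.
\end{lemma}

\begin{proof}
All suprema below are over $J$. Put $v_n:=\Pi_nu_\infty$, and let
\[
d_n:=z_n+S_n*F_n(\cdot,v_n)-v_n
\]
be the defect of $v_n$ in \eqref{eq:det}. With $y_n(r):=\Lambda_nF_n(r,v_n(r))$, the equation for $u_\infty$ gives
\[
\Lambda_nd_n=(\Lambda_nz_n-z_\infty)+(u_\infty-\Lambda_nv_n)+(\wt S_n*y_n-S_\infty*y_\infty).
\]
The first term tends to zero uniformly by hypothesis. So does the second, because $u_\infty(J)$ is a compact subset of $B_\infty$. The third is bounded by
\[
\int_J\sup_{t\in J}\|\wt S_n(t)y_n(r)-S_\infty(t)y_\infty(r)\|\rd r .
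\]
The integrand is uniformly bounded by (F1), and it tends to zero almost everywhere by (F2) and Theorem~\ref{thm:TK}. Since $d_n=\Pi_n\Lambda_nd_n$, we conclude that $\supn{d_n}\to0$.

Fix an integer $R>1+\sup_n\supn{v_n}$. Then $F_n(\cdot,v_n)=F_n^R(\cdot,v_n)$, so
\[
u_n^R-v_n=d_n+S_n*\bigl(F_n^R(\cdot,u_n^R)-F_n^R(\cdot,v_n)\bigr).
\]
Gronwall's inequality gives $\supn{u_n^R-v_n}\le e^{2ML_RT}\supn{d_n}\to0$. For large $n$ we therefore have $\supn{u_n^R}<R$, so $u_n$ is defined on $J$ and equals $u_n^R$ there. The claim follows because $\Lambda_nv_n\to u_\infty$ uniformly.
\end{proof}

\subsection{Locally Lipschitz drifts and drifts of linear growth}

\begin{theorem}\label{thm:local}
Assume {\upshape(S), (N), (IC), (F1)} and {\upshape(F2)}. Then \eqref{eq:spde} has a unique maximal mild solution for each $n\in\Nb$, and assertions {\upshape(i)} and {\upshape(iii)} of Theorem~\ref{thm:main} hold. Suppose in addition that, for some $N\ge1$ and all $n\in\N$,
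\begin{equation}\label{eq:apriori}
\supn{X_n}\le C\bigl(1+\|\xi_n\|+\supn{Z_n}^N\bigr)\quad\text{almost surely.}
\end{equation}
Then assertion {\upshape(ii)} holds as well.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:wp} with $z_n:=S_n(\cdot)\xi_n+Z_n$ gives existence and uniqueness. By (IC) and Proposition~\ref{prop:OU}, every subsequence has a further subsequence along which $\Lambda_n\xi_n\to\xi_\infty$ and $\supn{\Lambda_nZ_n-Z_\infty}\to0$ almost surely. Along it, Theorem~\ref{thm:TK} gives $\supn{\Lambda_nz_n-z_\infty}\to0$ almost surely, so Lemma~\ref{lem:stab} applies to almost every $\omega$. All almost sure limits below are taken along this subsequence.

(i) If $t<\sigma_\infty$, then $t<\sigma_n$ for large $n$ and $\wt X_n(t)\to X_\infty(t)$. If $t\ge\sigma_\infty$, both sides of (i) vanish. So we have convergence almost everywhere on $\Omega\times[0,T]$ along a subsequence of any subsequence. This is convergence in measure.

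(iii) The solutions $X_n$, $n\in\N$, are almost surely bounded and hence global. Applying Lemma~\ref{lem:stab} on each $[0,T']$ with $T'<\sigma_\infty$ gives $\supn{X_\infty}\le M\liminf_n\supn{X_n}$. By Fatou's lemma, $\supn{X_\infty}\in L^q(\Omega)$, so $X_\infty$ is global too. Lemma~\ref{lem:stab} with $T'=T$ now shows that $\supn{\wt X_n-X_\infty}\to0$ in probability along the full sequence. These variables are bounded in $L^q$, so they tend to zero in $L^{q^-}$.

(ii) The variables $\|\xi_n\|^p\le M^p\|\Lambda_n\xi_n\|^p$ are uniformly integrable by (IC), and $\supn{Z_n}$ is bounded in every $L^q(\Omega)$. By \eqref{eq:apriori}, the variables $\supn{X_n}^p$ are uniformly integrable. The proof of (iii), with $q=p$, gives global solutions and convergence in probability. Vitali's theorem gives convergence in $L^p$.
\end{proof}

\begin{corollary}\label{cor:lin}
Assume {\upshape(S), (N), (IC)} and {\upshape(F1)--(F3)}. Then assertion {\upshape(ii)} of Theorem~\ref{thm:main} holds.
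\end{corollary}

\begin{proof}
For $t<\sigma_n$ we have $\|X_n(t)\|\le M\|\xi_n\|+\supn{Z_n}+C\int_0^t(1+\|X_n(r)\|)\rd r$. Gronwall's inequality gives \eqref{eq:apriori} with $N=1$.
\end{proof}

\section{Reaction--diffusion type equations}\label{sec:diss}

For dissipative drifts, only the bound \eqref{eq:apriori} remains to be proved. The differentiation of the norm below is Kato's argument \cite{K}.

\begin{corollary}\label{cor:diss}
Assume {\upshape(S), (N), (IC), (F1), (F2)} and {\upshape(F4)}. Then assertion {\upshape(ii)} of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Fix $n$ and $\omega$, drop the index $n$, and work on $[0,T']$ with $T'<\sigma$. Put $v:=X-Z$ and $y:=F(\cdot,X)$. Then $y$ is essentially bounded and $v=S(\cdot)\xi+S*y$. The operators $J_k:=k(k+A)^{-1}$ have norm at most $M$ and tend strongly to $I$. The function $v_k:=J_kv$ takes values in $\mathsf D(A)$ and satisfies
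\[
v_k(t)=J_k\xi+\int_0^t\bigl(-Av_k(r)+J_ky(r)\bigr)\rd r .
\]
So $v_k$ and $\|v_k\|$ are Lipschitz and differentiable almost everywhere.

Let $t\in(0,T')$ be a point of differentiability of both, and let $x^*\in\partial\|v_k(t)\|$. The nonnegative function $\|v_k\|-\langle v_k,x^*\rangle$ vanishes at $t$, so its derivative there is zero. Choose $x^*$ as in (F4) for the pair $(v_k(t),Z(t))$. For almost every $t$ we obtain
\[
\frac{\mathrm d}{\mathrm dt}\|v_k(t)\|\le a(1+\supn Z)^N+b\|v_k(t)\|+\|J_ky(t)-F(t,v_k(t)+Z(t))\| .
\]
As $k\to\infty$, the last term tends to zero pointwise and boundedly, by (F1). Integrating and passing to the limit gives
\[
\|v(t)\|\le\|\xi\|+aT(1+\supn Z)^N+b\int_0^t\|v(r)\|\rd r .
\]
Gronwall's inequality yields \eqref{eq:apriori}, with a constant independent of $T'$ and $n$. Theorem~\ref{thm:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
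Conditions (S) and (N) hold in the first row of Table~\ref{tab} by the proof of Theorem~\ref{thm:graph}. In the other rows they hold by (A) and Proposition~\ref{prop:A}. The linear row is Proposition~\ref{prop:OU}. The remaining assertions are Theorem~\ref{thm:local} and Corollaries~\ref{cor:lin} and~\ref{cor:diss}.
\end{proof}

\section{Outlook}\label{sec:outlook}

Lemma~\ref{lem:max} bounds the linear error by a weighted norm of the difference of the kernels. The proof of Lemma~\ref{lem:stab} bounds the nonlinear error by a defect. Quantitative estimates for these two quantities would therefore lead to convergence rates. The method relies on additive noise and on a differentiable kernel, and it does not give the results of \cite{KN1,KN2} for multiplicative noise.

\appendix

\section{Proof of Lemma~\ref{lem:spec}}\label{app}

\emph{The grid.} The functions $1$, $\sqrt2\sin(2\pi kx)$ and $\sqrt2\cos(2\pi kx)$, $k\in\N$, form an orthonormal eigenbasis of $L_\infty$. Their restrictions with $k<n/2$ form one of $L_n$, after adding the alternating vector $(\pm1)$ when $n$ is even. With $k=\lfloor j/2\rfloor$, the eigenvalues are
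\[
\lambda_\infty^{(j)}=4\pi^2k^2,\qquad\lambda_n^{(j)}=4n^2\sin^2(\pi k/n)\ge16k^2 .
\]
Since $1/(2s\beta)=2$, this gives (i), (ii) and the eigenfunction bound in \eqref{eq:bounds}. Part (iii) is Taylor's formula.

\emph{Part (iv).} In cases (b) and (c) with $n\in\N$, the matrix $-L_n$ has nonnegative off-diagonal entries and zero row sums. So $e^{-tL_n}$ is a stochastic matrix. For $n=\infty$, it is the heat semigroup, which is also contractive on $L^\infty$. For $0<s\le1$, Bochner's subordination formula writes $e^{-tL_n^s}$ as an average of the operators $e^{-rL_n}$, $r\ge0$, against a probability measure. Hence $S_n(t)$ is contractive on $L^\infty$ in case (c).

\emph{Random point clouds, parts (i) and (ii).} Weyl's law gives $cj^{2/m}\le1+\lambda_\infty^{(j)}\le Cj^{2/m}$. As $2/m>1/(2s\beta)$, this proves (i) for $n=\infty$. Put $k_n:=\lfloor n^{m/(4s\beta)}\rfloor\le n$. Then $h_n^2\lambda_\infty^{(k_n)}\le Ch_n^2n^{1/(2s\beta)}\to0$, so Theorem~\ref{thm:SY} applies and gives (ii). For large $n$ it also gives $1+\lambda_n^{(j)}\ge cj^{2/m}$ for $j\le k_n$. For $k_n<j\le n$, monotonicity yields
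\[
1+\lambda_n^{(j)}\ge ck_n^{2/m}\ge c'n^{1/(2s\beta)}\ge c'j^{1/(2s\beta)} .
\]
Decreasing the constant takes care of the finitely many remaining $n$.

\emph{Random point clouds, part (iii).} This is the usual consistency argument \cite{HAL,CG}. By linearity it suffices to treat the countably many members $\psi$ of one eigenbasis, each of which is smooth. Write $h=h_n$ and
\[
k_h(x,y):=\frac{2(m+2)}{\nu_mh^{m+2}}\,\ind_{\{|x-y|\le h\}}\bigl(\psi(x)-\psi(y)\bigr),
\]
so that $L_n\psi(x)=\frac1n\sum_{y\in\cM_n}k_h(x,y)$.

In normal coordinates $y=\exp_xv$ we have $|x-y|=|v|+O(|v|^3)$ and $\mathrm d\mu=(1+O(|v|^2))\rd v$, uniformly in $x$. Replacing $\{|x-y|\le h\}$ by $\{|v|\le h\}$ and $\mathrm d\mu$ by $\mathrm dv$ therefore changes $\int k_h(x,y)\rd\mu(y)$ by $O(h)$. Now expand $\psi$ to second order and use $\int_{|v|\le h}v_iv_l\rd v=\delta_{il}\,\nu_mh^{m+2}/(m+2)$. Uniformly in $x$, we get
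\[
\int k_h(x,y)\rd\mu(y)=-\Delta\psi(x)+O(h)=\lambda\psi(x)+O(h).
\]

Moreover, $|k_h|\le Ch^{-m-1}$ and $\int k_h(x,y)^2\rd\mu(y)\le Ch^{-m-2}$. Fix $\eta\in(0,1)$, condition on one sample point $x$, and apply Bernstein's inequality to the other $n-1$ points. For large $n$, the event $|L_n\psi(x)-\lambda\psi(x)|>\eta$ has probability at most $2\exp(-c\eta^2nh^{m+2})$. Since $nh_n^{m+2}\gg\log n$, a union bound over the $n$ points and the Borel--Cantelli lemma prove (iii). \qed

\end{document}
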